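\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cY{\mathcal Y}
\def\fm{\mathfrak m}
\def\PW{\mathrm{PW}}
\def\inj{\mathrm{inj}}
\def\loc{\mathrm{loc}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[Fourier series on compact manifolds]{Fourier series on compact Riemannian manifolds: kernels of small support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact symmetric space of rank one, an invariant kernel is supported within a small distance $r$ of the diagonal exactly when its Fourier coefficients are interpolated by an even entire function of exponential type $r$.

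We prove this Paley-Wiener theorem in the absence of any symmetry. It holds up to the injectivity radius for every metric with Anosov geodesic flow, in particular in negative curvature, and it holds for small $r$ for a generic metric on every compact manifold of dimension at least two. In both cases, superpositions of wave operators are the only operators of small support that commute with the Laplacian.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge2$. Let $\Delta\ge0$ be its Laplacian and $\phi_j$ an orthonormal basis with $\Delta\phi_j=\lambda_j^2\phi_j$. A sequence $a_j$ of polynomial growth defines a distribution on $M\times M$ by the Fourier series
\begin{equation}\label{series}
\sum_j a_j\,\phi_j(x)\overline{\phi_j(y)}.
\end{equation}
If $M=U/K$ is a compact symmetric space of rank one and $a_j$ depends only on $\lambda_j$, this is the spherical Fourier series of a $K$-invariant distribution, evaluated at $y^{-1}x$. The local Paley-Wiener theorem of \'Olafsson and Schlichtkrull \cite{OS1,OS3} then says, for small $r$, that \eqref{series} is supported in $\{d(x,y)\le r\}$ if and only if $a_j=F(\lambda_j)$ for an even entire function $F$ of exponential type $r$. Their theorem covers all ranks, and it is extended to $K$-finite functions in \cite{OS2}. See \cite{BOP} for an earlier case, and \cite{Ga,He} for spaces of the non-compact type. In these results the entire function comes from the analytic continuation of spherical functions.

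One half of the statement is true on every manifold: by finite propagation speed, the kernel of $F(\sqrt\Delta)$ has the required support \cite{CGT}. The other half can fail. On the torus $\R^2/(\mathbb Z\times a\mathbb Z)$ with $a^2$ irrational, the kernel of $\partial_1^2$ has the form \eqref{series} and is supported on the diagonal, but it does not come from such an $F$.

In this paper we show that the other half holds as a rule, and that it needs no group. The main result, Theorem \ref{t:main}, gives the Paley-Wiener theorem for all Anosov metrics, with any $r$ less than the injectivity radius, and for a residual set of metrics on every $M$, with $r$ small. It applies to all operators commuting with $\Delta$, whether or not they are diagonal in the basis $\phi_j$. On the universal cover of an Anosov manifold there is no restriction on $r$ (Theorem \ref{t:anosov}). The closest earlier results that we know for these metrics concern $r=0$, that is, differential operators. They state that the geodesic flow has no non-trivial polynomial integrals, see \cite{DS} for Anosov metrics and \cite{KM} for generic ones.

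The singularities of a commuting kernel travel along pairs of geodesics that stay close to each other. When nearby geodesics separate, a commutator estimate shows that at high frequencies the kernel is determined by its averages over the sets $\{d=s\}$. This proves the theorem up to a finite dimensional space, which we remove by division. For a general metric we force the geodesics to separate by inserting very weak curved mirrors, and we return to smooth metrics by Baire's theorem. We borrow quadratic Lyapunov forms from \cite{Le}, dispersing mirrors from \cite{Si}, ray splitting from \cite{T1,JSS}, and defect measures from \cite{Ge}.

\section{Basic notation}\label{s:notation}
\noindent
Let $\widetilde M$ be the universal cover, $\Gamma$ its group of deck transformations and $\iota\le\infty$ its injectivity radius. The distance $d$ is a proper function on $Z=\Gamma\backslash(\widetilde M\times\widetilde M)$. For $r\ge0$ put
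$$\cC_r=\{k\in\mathcal D'(Z)\mid \operatorname{supp}k\subset\{d\le r\},\ \Delta_xk=\Delta_yk\},\qquad \cB_r=\cC_r\cap L^2(Z).$$
We write $\Delta k$ for $\Delta_xk=\Delta_yk$. The elements of $\cC_r$ are the kernels of the $\Gamma$-invariant operators on $\widetilde M$ that commute with $\Delta$ and move supports by at most $r$. For $r<\inj(M)$ the covering $Z\to M\times M$ is injective near $\{d\le r\}$, and it identifies $\cC_r$ with the corresponding space of kernels on $M\times M$. If $\iota$ is finite, all radii are assumed so small that the fixed multiples of them which occur are less than $\iota$.

A sequence in a Hilbert space is called \emph{null} if it tends weakly to $0$. Compact operators take null sequences to sequences tending to $0$ in norm. Together with Rellich's lemma, this will be used without comment.

Let $\pi\colon SM\to M$ be the unit tangent bundle, with the Sasaki metric and the Liouville measure $\mu$. The geodesic flow is $\varphi_t$ and its generator is $X$. The bundle $\cN=X^\perp$ is symplectic, and $v\in\cN$ is identified with a perpendicular Jacobi field $J_v$. We identify $TM$ with $T^*M$ and extend $\varphi_t$ homogeneously.

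On $\{0<d<\iota\}\subset Z$ we use the coordinates $(s,z)\in(0,\iota)\times SM$, where $x=\pi z$ and $y=\pi\varphi_sz$ are the ends of a lifted geodesic segment. The dual variables are $(\sigma,\zeta)$. Write $dx\,dy=\Theta\,ds\,d\mu$. To a kernel $k$ we attach
$$w=\Theta^{1/2}k,\qquad \bar w(s)=\mu(SM)^{-1}\int_{SM}w(s,z)\,d\mu(z).$$
The norm of $H^a(\R,H^b(SM))$ is denoted $\|\cdot\|_{a,b}$.

\begin{lemma}\label{l:equation}
There is a smooth family $Q=Q_s$ of symmetric second order differential operators on $SM$ such that $Pw=0$ for all $k\in\cC_r$, where $P=2X\partial_s-Q$.
\end{lemma}

\begin{proof}
In polar coordinates about $x$ we have $\Theta^{1/2}\Delta_y\Theta^{-1/2}=-\partial_s^2+Q^+$, where $Q^+$ contains no derivatives in $s$. It is symmetric because the other two terms are. The interchange of $x$ and $y$ is $(s,z)\mapsto(s,-\varphi_sz)$. It preserves $\Theta$ and $ds\,d\mu$, and it takes $\partial_s$ to $\partial_s-X$. Hence $\Theta^{1/2}\Delta_x\Theta^{-1/2}=-(\partial_s-X)^2+Q^-$, with $Q^-$ of the same kind. Put $Q=X^2+Q^+-Q^-$.
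\end{proof}

Let $C_t$ be the operator $\cos(t\sqrt\Delta)$ acting in the variable $y$. It maps $\cC_r$ to $\cC_{r+|t|}$. It is bounded on $H^m(Z)$ for each $m$, since it commutes with the Laplacian $\Delta_x+\Delta_y$ of $Z$. We note that
\begin{equation}\label{e:bezout}
1=2C_L^2-C_{2L}.
\end{equation}
For an even approximate identity $\beta_\delta\in C_c^\infty(-\delta,\delta)$ put $k^\delta=\int\beta_\delta(t)C_tk\,dt$. If $k\in\cC_r\cap H^m$, then $k^\delta\in\cC_{r+\delta}$, all $\Delta^jk^\delta$ belong to $L^2$, and $k^\delta\to k$ in $H^m$.

\section{The Paley-Wiener space}\label{s:pw}

\begin{defi}
For $r\ge0$, $\PW_r$ is the space of even entire functions $F$ on $\C$ such that $|F(\lambda)|\le C(1+|\lambda|)^Ne^{r|\Im\lambda|}$ for some $C$ and $N$.
\end{defi}

These are the functions $F(\lambda)=\int f(t)\cos(t\lambda)\,dt$, where $f$ belongs to the space $\cE_r$ of even distributions supported in $[-r,r]$. Let $W_t$ be the kernel of $\cos(t\sqrt\Delta)$ on $\widetilde M$. The kernel of $F(\sqrt\Delta)$ is
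$$k_f=\int f(t)W_t\,dt\in\cC_r,$$
and we put $w_f=\Theta^{1/2}k_f$. Then $C_Lk_f=k_{f_L}$, where $f_L(t)=\frac12(f(t-L)+f(t+L))$.

\begin{lemma}\label{l:division}
Let $\lambda\in\C$. The operator $\Delta-\lambda^2$ is injective on $\cC_r$. If $(\Delta-\lambda^2)k=k_f$ with $k\in\cC_r$ and $f\in\cE_r$, then $F(\lambda)=0$. In particular, $f\mapsto k_f$ is injective.
\end{lemma}

\begin{proof}
By unique continuation \cite[\S17.2]{Ho}, an eigenfunction on a connected open set that vanishes on an open subset is zero. Pairing $k$ with test functions in $x$ gives the first statement.

On a ball of radius $r'\in(r,\iota)$ there is a non-zero solution of $\Delta u=\lambda^2u$, by the Fredholm alternative for the Dirichlet problem. On the concentric ball of radius $r'-r$, finite propagation speed shows that $k_f$ maps $u$ to $F(\lambda)u$, whereas $(\Delta-\lambda^2)k$ maps it to $0$. Since $u$ does not vanish identically there, $F(\lambda)=0$.
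\end{proof}

Put $\alpha=(n-1)/2$ and $\cE_r^\alpha=\cE_r\cap H^\alpha$. Let $Y_\gamma$ be the distribution on $[0,\infty)$ with Laplace transform $p^{-\gamma}$. For distributions $h$ on $(0,\iota)$ that vanish near $\iota$, define
$$D^\gamma h(s)=\int Y_{-\gamma}(t-s)h(t)\,dt,\qquad A=(2\pi)^{-\alpha}D^\alpha .$$
The fractional derivatives $D^\gamma$ form a group. They are pseudolocal of order $\gamma$, and \emph{if $h$ vanishes for $s>r$, then so does $D^\gamma h$}.

\begin{lemma}\label{l:abel}
Fix $\rho$ and $m\in\mathbb Z$, and let $f\in\cE_\rho$.
\begin{enumerate}
\item[(i)] The map $f\mapsto w_f-Af$ is continuous from $H^{m+\alpha}$ to $H^{m+1}_\loc((0,\iota)\times SM)$.
\item[(ii)] If $f$ vanishes on $(-a,a)$, then $k_f$ is smooth on $\{d<a\}$, and its restriction depends continuously on $f$.
\item[(iii)] $k_f\in H^m$ if and only if $f\in H^{m+\alpha}$, and the two norms are equivalent.
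\end{enumerate}
\end{lemma}

\begin{proof}
We use Hadamard's construction, see \cite[\S17.4]{Ho} and \cite{Be}. For $|t|<\iota$, the kernel $W_t$ vanishes where $d>|t|$ and is smooth in all variables where $d<|t|$. This gives (ii). For $t,s>0$ the construction gives
$$\Theta^{1/2}W_t=\tfrac12(2\pi)^{-\alpha}Y_{-\alpha}(t-s)+\sum_{j=1}^Nc_j(s,z)Y_{j-\alpha}(t-s)+R_N(t,s,z),$$
where the $c_j$ are smooth and $R_N$ is as differentiable as we please for large $N$. The leading coefficient is constant because of the factor $\Theta^{1/2}$. This gives (i).

Let $L=2\rho$. Then $f_L$ and $f_{2L}$ vanish near $0$, and $k_f=2C_Lk_{f_L}-k_{f_{2L}}$ by \eqref{e:bezout}. Hence (i) and (ii) give $\|k_f\|_{H^m}\le C\|f\|_{H^{m+\alpha}}$. Conversely, $f_L(t)=\frac12f(t-L)$ for $t>0$. Averaging (i) for $f_L$ over $SM$ and applying $A^{-1}$, we obtain
$$\|f\|_{H^{m+\alpha}}\le C\big(\|k_f\|_{H^m}+\|f\|_{H^{m+\alpha-1}}\big).$$
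The last term can be dropped by compactness, since $f\mapsto k_f$ is injective. Applied to $k_f^\delta=k_{f*\beta_\delta}$, the estimate also shows that $k_f\in H^m$ implies $f\in H^{m+\alpha}$.
\end{proof}

\section{Reduction to high frequencies}\label{s:reduction}
\noindent
We first show that it is enough to prove the Paley-Wiener theorem asymptotically, in the following form.

\smallskip\noindent
$(\mathrm A_r)$ \emph{There is $\rho$ such that for every null sequence $k_j$ in $\cB_r$ there is a null sequence $f_j$ in $\cE^\alpha_\rho$ with $k_j-k_{f_j}\to0$ in $L^2$.}

\begin{prop}\label{p:exact}
Let $r>0$ and assume $(\mathrm A_r)$. If $k\in\cC_r$ and $\Delta^jk\in L^2$ for all $j\geq0$, then $k=k_f$ for some $f\in\cE_r^\alpha$.

Consequently, if $r\ge0$ and $(\mathrm A_{r+\delta})$ holds for all small $\delta>0$, then $f\mapsto k_f$ is a bijection of $\cE_r$ onto $\cC_r$.
\end{prop}

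\begin{proof}
We claim that one can take $\rho=r$. The function $h_j=A^{-1}\bar w_j$ vanishes for $s>r$. By Lemma \ref{l:abel}(i), $Af_j-\bar w_j\to0$ in $L^2_\loc$, and hence $f_j-h_j\to0$ in $H^\alpha_\loc(0,\iota)$. Let $\chi$ be smooth, with $\chi=0$ near $0$ and $\chi=1$ on $[r/2,\infty)$. Adding $(\chi\cdot(h_j-f_j))(|t|)$ to $f_j(t)$ gives an element of $\cE_r^\alpha$, and this changes $k_{f_j}$ by $o(1)$ in $L^2$. The claim follows.

By Lemma \ref{l:abel}(iii), $\cP_r=\{k_f\mid f\in\cE^\alpha_r\}$ is closed in $\cB_r$. An infinite orthonormal sequence in its orthogonal complement would contradict the claim. Thus $\cP_r$ has finite codimension.

The kernels $\Delta^jk$ are therefore linearly dependent modulo $\cP_r$, so that $p(\Delta)k=k_f\in\cP_r$ for a non-zero polynomial $p$. If $p$ is not constant, write $p(\Delta)=(\Delta-\lambda_0^2)p_1(\Delta)$. By Lemma \ref{l:division}, $F(\lambda_0)=0$. As $F$ is even, $F(\lambda)/(\lambda^2-\lambda_0^2)$ belongs to $\PW_r$, and it is the transform of some $f_1\in\cE^\alpha_r$. The injectivity of $\Delta-\lambda_0^2$ gives $p_1(\Delta)k=k_{f_1}$. By induction on the degree, $k\in\cP_r$.

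Finally, any $k\in\cC_r$ lies in some $H^m$. By what we have proved, $k^\delta=k_{f^\delta}$ with $f^\delta\in\cE_{r+\delta}$. By Lemma \ref{l:abel}(iii), $f^\delta$ converges to some $f\in\cE_r$, and $k=k_f$.
\end{proof}

We shall deduce $(\mathrm A_r)$ from two conditions. Let $\cY_\rho\subset T^*Z$ be the set of $(x,\xi;y,-\eta)$ such that $(x,\xi)=\varphi_c(y,\eta)$ for some $|c|\le\rho$. Off the diagonal it consists of the covectors $\sigma\,ds$ with $s\le\rho$, so it is given by $\zeta=0$.

\smallskip\noindent
$(\mathrm W_\rho)$ \emph{The $H^{10}$ wave front set of every $k\in\cB_\rho$ is contained in $\cY_\rho$.}

\smallskip\noindent
$(\mathrm M_\rho)$ \emph{Let $k_j$ be null in $\cB_\rho$. If $k_j\to0$ in $H^3$ on a neighborhood of the diagonal, and $\bar w_j\to0$ in $L^2_\loc$, then $k_j\to0$ in $L^2$.}

\smallskip
By the closed graph theorem, $(\mathrm W_\rho)$ implies that null sequences in $\cB_\rho$ tend to $0$ in $H^3$ microlocally outside $\cY_\rho$.

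\begin{prop}\label{p:WM}
Conditions $(\mathrm W_r)$ and $(\mathrm M_{5r})$ imply $(\mathrm A_r)$.
\end{prop}

\begin{proof}
Let $L$ be $2r$ or $4r$, and put $k_j'=C_Lk_j$. The operator $C_L$ moves singularities by $\varphi_{\pm L}$ in the variable $y$. By $(\mathrm W_r)$, the image of $\cB_r$ is therefore $H^{10}_\loc$ on $\{d<r\}$. Hence $k_j'\to0$ in $H^3_\loc$ there.

It follows that $h_j=A^{-1}\bar w_j'$ tends to $0$ in $H^\alpha_\loc(0,r)$. With $\chi$ as in the previous proof, put $f_j^L(t)=(\chi h_j)(|t|)$. This is a null sequence in $\cE^\alpha_{L+r}$, and $Af^L_j-\bar w_j'\to0$ in $L^2_\loc$. By Lemma \ref{l:abel}, the sequence $k'_j-k_{f^L_j}$ satisfies the hypotheses of $(\mathrm M_{5r})$, so it tends to $0$. By \eqref{e:bezout} we can take $f_j=2(f_j^{2r})_{2r}-f_j^{4r}$.
\end{proof}

The next lemma contains the commutator estimate.

\begin{lemma}\label{l:sequence}
Assume that $(\mathrm W_{2\rho})$ holds and that $(\mathrm M_\rho)$ fails. Then there are a null sequence $k_j$ in $\cB_{2\rho}\cap H^6$ and a smooth function $\chi(s)$, vanishing near $0$, with $(1-\chi)k_j\to0$ in $H^3$, such that $v_j=\chi w_j$ satisfies
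\begin{equation}\label{e:sequence}
\|v_j\|_{0,1}=1,\qquad \|\bar v_j\|_{L^2}+\|v_j\|_{-1,2}+\|Xv_j\|_{L^2}\to0 .
\end{equation}
Moreover, for every symmetric second order differential operator $G$ on $SM$,
\begin{equation}\label{e:commutator}
\langle[G,X]v_j,v_j\rangle\to0.
\end{equation}
\end{lemma}

\begin{proof}
Take a sequence that violates $(\mathrm M_\rho)$, and replace $k_j$ by $k_j^{\delta_j}$ with $\delta_j$ tending rapidly to $0$. Choose $\chi$ so that $1-\chi$ is supported where $k_j\to0$ in $H^3$. Along a subsequence $\|\chi w_j\|_{0,1}$ is bounded below, and we divide by it. Then $\bar v_j\to0$, and $Pv_j=2\chi'Xw_j\to0$ in $H^2$.

In local coordinates on $SM$, split the Fourier transform of $v_j$ into the region $1+|\zeta|\le\epsilon(1+|\sigma|)$ and its complement. By $(\mathrm W_{2\rho})$ the contribution of the complement to the $H^3$ norm tends to $0$. Since $\epsilon$ is arbitrary,
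$$\|v_j\|_{-1,2}+\|v_j\|_{-2,3}\to0 .$$

Multiply $Q$ by a real function in $C_c^\infty(0,\iota)$ that is $1$ near the supports, and work on $\R\times SM$. A prime denotes $\partial_s$. Put $u_j=(1+\partial_s)^{-1}v_j$. Then $\|u_j\|_{0,2}\to0$ and $\|u_j'\|_{0,1}\le1$. Since $(1+\partial_s)Pu_j=Pv_j-Q'u_j$, we also have
$$\|Pu_j\|_{0,1}\le\|Pv_j\|_{-1,1}+C\|v_j\|_{-2,3}\to0 .$$
Thus $2Xu_j'=Pu_j+Qu_j\to0$ in $L^2$, and
$$\langle[G,X]u_j',u_j'\rangle=2\Re\langle Xu_j',Gu_j'\rangle=\Re\langle Qu_j,Gu_j'\rangle+o(1).$$
Write $GQ=E+\frac12[G,Q]$, where $E$ is symmetric of order $4$ and the commutator has order $3$. Integration by parts in $s$ gives $\Re\langle Eu_j,u_j'\rangle=-\frac12\langle E'u_j,u_j\rangle$. Hence
$$|\Re\langle Qu_j,Gu_j'\rangle|\le C\|u_j\|_{0,2}^2+C\|u_j\|_{0,2}\|u_j'\|_{0,1}\to0 .$$
The lemma follows, since $v_j-u_j'=u_j$ tends to $0$ in the norm $\|\cdot\|_{0,2}$.
\end{proof}

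\section{Anosov metrics}
\noindent
In this section the geodesic flow is Anosov. This means that $\cN=E^s\oplus E^u$, where the summands are invariant and uniformly exponentially contracted in forward and backward time, respectively. Every metric of negative sectional curvature has this property. By a theorem of Klingenberg \cite{Kl} (see also \cite{Pa}), there are no conjugate points, and $E^s$ and $E^u$ are transversal to the vertical bundle. In particular $\iota=\infty$.

The following lemma is known. We include a proof.

\begin{lemma}\label{l:geodesics}
If $\gamma_1,\gamma_2$ are unit speed geodesics in $\widetilde M$ with $d(\gamma_1(t),\gamma_2(t))\le\rho$ for all $t$, then $\gamma_2(t)=\gamma_1(t+c)$ for some $|c|\le\rho$.
\end{lemma}

\begin{proof}
By transversality, stable and unstable Jacobi fields satisfy $|\dot J|\le C|J|$. Decomposing a perpendicular Jacobi field into these two parts, we find $\nu>0$ such that for large $\ell$
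$$|J(\ell/2)|+|\dot J(\ell/2)|\le Ce^{-\nu\ell}\big(|J(0)|+|J(\ell)|\big).$$
Join $\gamma_1(\pm T)$ to $\gamma_2(\pm T)$ by curves $b_\pm(u)$, $0\le u\le1$, of speed at most $\rho$. Let $z_T(u)$ be the unit tangent at the midpoint of the segment from $b_-(u)$ to $b_+(u)$. Then $z_T$ joins $\dot\gamma_1(0)$ to $\dot\gamma_2(0)$. By the estimate, $\partial_uz_T=a_T(u)X+O(e^{-\nu T})$ with $|a_T|\le\rho$. Let $T\to\infty$.
\end{proof}

\begin{thm}\label{t:anosov}
Assume that the geodesic flow of $M$ is Anosov, and let $r\ge0$. Then $f\mapsto k_f$ is a bijection of $\cE_r$ onto $\cC_r$. Thus the $\Gamma$-invariant operators on $\widetilde M$ that commute with $\Delta$ and move supports by at most $r$ are exactly the $F(\sqrt\Delta)$ with $F\in\PW_r$.
\end{thm}

\begin{proof}
By Propositions \ref{p:exact} and \ref{p:WM} it suffices to verify $(\mathrm W_\rho)$ and $(\mathrm M_\rho)$ for all $\rho$.

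The operator $\Delta_x-\Delta_y$ is of real principal type. By the propagation theorem \cite[Thm.~26.1.1]{Ho}, every point $(x,\xi;y,-\eta)$ in the wave front set of $k\in\cC_\rho$ has $|\xi|=|\eta|$, and this set is invariant under $\varphi_t$ acting on both $(x,\xi)$ and $(y,\eta)$. The two geodesics thus stay within distance $\rho$, and Lemma \ref{l:geodesics} gives $(\mathrm W_\rho)$.

By the Anosov property there is $L$ such that $|\varphi_L^*\zeta|^2+|\varphi_{-L}^*\zeta|^2\ge4|\zeta|^2$ for the covectors on $SM$ with $\zeta(X)=0$. Hence for all $\zeta$
$$|\varphi_L^*\zeta|^2+|\varphi_{-L}^*\zeta|^2\ge3|\zeta|^2-C\,\zeta(X)^2 .$$
Let $\Delta_t$ be the differential operator on $SM$ with $\langle\Delta_tv,v\rangle=\|d(v\circ\varphi_t)\|^2$. Then $\partial_t\Delta_t=[\Delta_t,X]$. The operator $G=\int_0^L(\Delta_t-\Delta_{-t})\,dt$ therefore satisfies $[G,X]=\Delta_L+\Delta_{-L}-2\Delta_0$, and
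$$\langle[G,X]v,v\rangle\ge\|dv\|^2-C\|Xv\|^2 .$$
If $(\mathrm M_\rho)$ failed, the sequence of Lemma \ref{l:sequence} would thus satisfy $d_zv_j\to0$ in $L^2$. Since $\bar v_j\to0$ and $SM$ is connected, Poincar\'e's inequality would give $\|v_j\|_{0,1}\to0$. This contradicts \eqref{e:sequence}.
\end{proof}

\section{Generic metrics}
\noindent
We now start from an arbitrary smooth metric $g_0$ on $M$. All radii will be much smaller than $\inj(M)$, and kernels are regarded as distributions on $M\times M$.

Let $\Sigma\subset M$ be a compact hypersurface without boundary, not necessarily connected. A \emph{move} is a diffeomorphism between open subsets of $SM$ obtained as follows. We follow the geodesic for a fixed time and reflect it once, at a transversal intersection with $\Sigma$ that depends smoothly on the initial vector. All other intersections are ignored. Like the billiard flow, a move preserves $X$, $\mu$, and $\cN$ with its symplectic form.

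\begin{lemma}\label{l:mirrors}
There are a two-sided $\Sigma$, moves $\kappa_1,\dots,\kappa_p$, and smooth functions $0\le\chi_i\le1$ with compact support in their domains, such that
\begin{equation}\label{e:expansion}
\sum_{i=1}^p\chi_i(z)\,|d\kappa_i(v)|^2\ge100\,p\,|v|^2\qquad(z\in SM,\ v\in\cN_z).
\end{equation}
The same $\Sigma$ and $p$ serve for all metrics $C^4$-close to $g_0$, with the angles of incidence bounded away from $0$.
\end{lemma}

\begin{proof}
Embed $M$ in $\R^l$, with coordinates $\theta_1,\dots,\theta_l$, and let $t_1=\frac12\inj(M)$. Consider the polynomials of degree at most $2n$ in the $\theta_a$. Those that take a common value at $2n+1$ equally spaced points of a given geodesic segment of length $t_1$ form a subspace of codimension $2n>\dim SM$. Hence almost every such polynomial $\vartheta$ is constant on no segment of length $t_1$. We fix one.

Let $0\ne v\in\cN_z$. By Sard's theorem there is a time $t\in(0,t_1)$ at which the geodesic of $z$ crosses a regular level set of $\vartheta$ transversally and $J_v(t)\neq0$. By compactness there are finitely many small open sets $O_b\subset SM$, smooth times $t_b$ of such crossings on their closures, and $\chi_b\in C_c^\infty(O_b)$ with values in $[0,1]$, such that
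$$\sum_b\chi_b(z)\,|J_v(t_b(z))|^2\ge c|v|^2 .$$

Near each of the finitely many level sets used, let $x_n$ be the signed distance and $x'$ the foot point. Replace the level set by the $2l$ disjoint graphs $x_n=\psi_a(x')$, where for $a=1,\dots,l$
$$\psi_a=K\delta^2\big(3a+\cos(\theta_a/\delta)\big),\qquad \psi_{l+a}=K\delta^2\big(3(l+a)+\sin(\theta_a/\delta)\big).$$
Let $\Sigma$ be the union of all these graphs. For fixed $K$ and $\delta\to0$ the $\psi_a$ tend to $0$ in $C^1$. Their Hessians stay bounded and satisfy $\sum_a|\nabla^2\psi_a\,\dot x'|^2\ge cK^2|\dot x'|^2$, with $c$ independent of $K$.

Parametrize incoming and outgoing rays by their position $x'$ and tangential momentum $\xi'$ on the level set. Reflection in a graph preserves the restriction of the momentum to that graph. Hence it is the map
$$(x',\xi')\mapsto(x',\,\xi'+2\xi_n\,d\psi_a(x')),$$
up to an error that tends to $0$ in $C^1$ with $\delta$. Here $\xi_n$ is the normal momentum. Let $\kappa_{b,a}$ be the move of duration $t_1$ on $O_b$ that reflects in the $a$-th graph near the time $t_b$. The variation $\dot x'$ determined by $v$ has $|\dot x'|\ge|J_v(t_b)|$. For small $\delta$ we obtain
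$$\sum_{b,a}\chi_b\,|d\kappa_{b,a}(v)|^2\ge(cK^2-C)|v|^2,$$
where $c$, $C$ and the number $p$ of moves do not depend on $K$. Choose $K$ with $cK^2-C>200p$, and then $\delta$. The inequality \eqref{e:expansion} is then stable under small changes of the metric.
\end{proof}

We shall use metrics of finite smoothness. Apart from the last statement of Proposition \ref{p:exact} and Lemma \ref{l:abel} for large $|m|$, Sections \ref{s:notation}--\ref{s:reduction} involve only Sobolev orders between $-10$ and $10$. They rest on integrations by parts, on Hadamard's construction to a fixed order, and on the propagation of Sobolev singularities. Each of these requires a bounded number of derivatives of the metric (for propagation, see \cite{Bo} and \cite[Ch.~3, \S11]{T2}). We fix $N_0=N_0(n)$ so large that these statements, and the propagation theorem for $H^{10}$ wave front sets of elements of $\cB_\rho$, hold for $C^{N_0}$ metrics. In Lemma \ref{l:abel}(ii), ``smooth'' then means $H^{10}_\loc$. Let $\cU$ be a small neighborhood of $g_0$ in the space of $C^{N_0}$ metrics.

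Let $\varrho$ be a defining function for $\Sigma$. A metric $g\in\cU$ is called \emph{marked} if $g=e^{2\phi}g_1$, where $g_1$ is smooth and $\phi$ is smooth off $\Sigma$ and equal to $\epsilon\max(\varrho,0)^N$ near $\Sigma$, for some $\epsilon\ne0$ and $N>N_0$. Such a metric is $C^{N-1}$. It is essential that the radii in the next three lemmas depend on $\cU$ only, and not on $\epsilon$ or $N$.

Fix a small $\tau>0$, depending only on $\cU$. Let $z_0$ be a vector whose geodesic meets $\Sigma$ at time $\tau$, at an angle not less than the bound of Lemma \ref{l:mirrors}. Let $O$ and $O'$ be the balls about $z_0$ of radii $\tau^2$ and $\tau^2/4$. The move $\kappa$ of duration $2\tau$ on $O$ is called a \emph{short move}. Locally each $\kappa_i$ is of the form $\varphi_{t''}\circ\kappa\circ\varphi_{t'}$ with $\kappa$ short. We extend $\kappa$ to the cone $\R^\times O$ by $\kappa(tz)=t\kappa(z)$.

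\begin{lemma}\label{l:reflection}
There is $\rho_0>0$ with the following property. Let $g$ be marked and $\kappa$ a short move. There is a Fourier integral operator $S$, associated with $\kappa$ and elliptic over $\R^\times O'$, such that every $T$ with kernel in $\cB_{\rho_0}$ satisfies $T=STS^{-1}$ microlocally over $\R^\times\kappa(O')$.
\end{lemma}

\begin{proof}
For small $\tau$, the rays from $O$ meet $\Sigma$ just once during $|t|\le2\tau$, and so do the reflected rays. For some $c>0$ the sets $\pi O$ and $\pi\kappa(O)$ have distance at least $c\tau$ from $\Sigma$. At time $2\tau$ the transmitted and the backward rays have distance at least $c\tau$ from $\pi\kappa(O)$. Put
$$S=\beta\,\cos(2\tau\sqrt\Delta)\,\Psi .$$
Here $\beta$ is a cutoff function supported within $3c\tau/4$ of $\pi\kappa(O)$ and equal to $1$ within $c\tau/2$ of it. The pseudodifferential operator $\Psi$ is supported off $\Sigma$, microsupported in $\R^\times O$, and microlocally the identity over the ball of radius $\tau^2/2$.

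By geometric optics for a transversal interface \cite{T1} (see also \cite{JSS,BHKU}), $S$ is a Fourier integral operator associated with $\kappa$. It is elliptic if the reflection operator on $\R\times\Sigma$ is, and we now compute that operator. In $g_1$-normal coordinates the wave equation on either side is $\partial_n^2u+a\partial_nu+bu=0$. Here $a=(n-2)\partial_n\phi+a_1$, with $a_1$ determined by $g_1$, and $b$ is tangential with principal symbol $\xi_n^2=e^{2\phi}\omega^2-|\xi'|^2$, where $\omega$ is dual to $t$. Each of the incident, reflected and transmitted waves satisfies $\partial_nu=\Lambda u$ for a tangential operator with
$$\partial_n\Lambda+\Lambda^2+a\Lambda+b=0 .$$
The operators $\Lambda_i,\Lambda_r,\Lambda_t$ have principal symbols $i\xi_n,-i\xi_n,i\xi_n$. Matching Cauchy data on $\Sigma$ gives the reflection operator
$$(\Lambda_r-\Lambda_t)^{-1}(\Lambda_t-\Lambda_i).$$
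The first factor is elliptic. The smooth extensions of $\phi$ from the two sides differ by $\gamma(x')x_n^N+O(x_n^{N+1})$, with $\gamma\ne0$. Subtract the equations for $\Lambda_t$ and $\Lambda_i$, and count $x_n$ as having order $-1$. The leading part $\ell$ of the symbol of $\Lambda_t-\Lambda_i$ is the polynomial solution of
$$\partial_n\ell+2i\xi_n\ell=-2\gamma\omega^2x_n^N-(n-2)\,i\xi_n\,\gamma Nx_n^{N-1}.$$
At $x_n=0$ it equals $2N!\,\gamma\,(-2i\xi_n)^{-N-1}\big(\omega^2+(n-2)\xi_n^2\big)$, which is not zero. Thus $S$ is elliptic, of order $-N$.

The metric is smooth near $\pi O$. Propagating singularities of the kernel of $T$ for a time comparable to $\tau$, we see that over $\R^\times O'$ the operator $T$ preserves the length of covectors in the wave front set, and moves their directions by $O(\rho_0/\tau)$. Take $\rho_0$ much smaller than $\tau^3$. Let $\Psi_1$ be microsupported in $\R^\times O'$, and let $\beta_1$ be supported within $c\tau/4$ of $\pi\kappa(O)$. Then $\beta_1T=\beta_1T\beta$, and $T\Psi_1\equiv\Psi T\Psi_1$ modulo smooth kernels. The operator $C=\cos(2\tau\sqrt\Delta)$ commutes with $T$. It takes $C_c^\infty(M\setminus\Sigma)$ to functions that are smooth off $\Sigma$, since it preserves the domains of all powers of $\Delta$. Hence
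$$\beta_1TS\Psi_1\equiv\beta_1TC\Psi_1=\beta_1CT\Psi_1\equiv\beta_1ST\Psi_1 .\qedhere$$
\end{proof}

In terms of kernels the lemma says that
\begin{equation}\label{e:fixed}
\cS k=k\quad\hbox{microlocally over }\kappa(O')\times\kappa(O'),\qquad k\in\cB_{\rho_0}.
\end{equation}
Here $\cS=S\otimes{}^t(S^{-1})$ is cut off to the region where $|\xi|$ and $|\eta|$ are comparable. It is an elliptic Fourier integral operator of order $0$, associated with $\kappa\times\kappa$, and it acts between regions where the metric is smooth.

\begin{lemma}\label{l:W}
There is $\rho_1\in(0,\rho_0]$ such that $(\mathrm W_\rho)$ holds for all marked metrics and all $\rho\le\rho_1$.
\end{lemma}

\begin{proof}
As in the proof of Theorem \ref{t:anosov}, the $H^{10}$ wave front set of $k\in\cB_\rho$ is the cone over a compact set $\mathcal W$ of pairs $(z,z')\in SM\times SM$, invariant under $\varphi_t\times\varphi_t$. The base points stay within distance $\rho$, so $z$ and $z'$ are at distance $O(\rho)$. By \eqref{e:fixed}, if $(z,z')\in\mathcal W$ and $\chi_i(z)\ne0$, then $(\kappa_iz,\kappa_iz')\in\mathcal W$.

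Write $z'=\varphi_c(\exp_zv)$ with $c$ and $v\in\cN_z$ small, and choose the pair for which $|v|$ is maximal. By \eqref{e:expansion} there is $i$ with $\chi_i(z)\ne0$ and $|d\kappa_i(v)|\ge10|v|$. Since $\kappa_i$ commutes with the flow and preserves $\cN$, the vector attached to $(\kappa_iz,\kappa_iz')$ has length $|d\kappa_i(v)|+O(|v|^2)$. For small $\rho$ this forces $v=0$.
\end{proof}

\begin{lemma}\label{l:M}
Condition $(\mathrm M_\rho)$ holds for all marked metrics and all $\rho\le\rho_1/2$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $\fm$ be a positive linear functional on the continuous fiberwise quadratic forms on $T^*(SM)$. Assume that $\fm(\zeta(X)^2)=0$ and that $\fm$ is invariant under the flow and the short moves. By a partition of unity it is then invariant under the $\kappa_i$. The symplectic form identifies $\cN$ isometrically with $\{\zeta(X)=0\}$. Hence \eqref{e:expansion} gives
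$$100p\,\fm(|\zeta|^2)\le\sum_i\fm\big(\chi_i|\kappa_{i*}\zeta|^2\big)=\sum_i\fm\big((\chi_i\circ\kappa_i^{-1})|\zeta|^2\big)\le p\,\fm(|\zeta|^2),$$
and so $\fm=0$.

Suppose that $(\mathrm M_\rho)$ fails, and take $v_j$ from Lemma \ref{l:sequence}. Let $\kappa$ be a short move. In the coordinates $(s,z)$, the canonical transformation of $\cS$ preserves $\{\zeta=0\}$, and acts on it by $(s,\sigma,z)\mapsto(s,\sigma,\kappa z)$ for both signs of $\sigma$. Below, $b$ and $V$ denote a real function and a real vector field on $SM$, supported near $\kappa(z_0)$. By \eqref{e:fixed} and the closed graph theorem, $\cS v_j-v_j\to0$ in $H^1$ over their supports.

\smallskip\noindent
\emph{Step 1: $v_j\to0$ in $L^2$.}
Let $h_j$ be a null sequence in $L^2(\R)$, supported in a fixed compact subset of $(0,2\rho]$. Cutting off $A^{-1}h_j$ near $0$, we obtain from Lemma \ref{l:abel} a null sequence $k_{f_j}\in\cB_{2\rho}$ that tends to $0$ near the diagonal, with $w_{f_j}-h_j\to0$ in $L^2_\loc$. These kernels also satisfy \eqref{e:fixed}.

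Let $e$ be the principal symbol of $\cS^*\cS$. By Egorov's theorem, $\cS^*b\,\cS$ has principal symbol $e\cdot(b\circ\kappa)$ on $\{\zeta=0\}$. Take $h_j=h(s)e^{\pm ijs}$ and compare $\langle bw_{f_j},w_{f_j}\rangle$ with $\langle b\,\cS w_{f_j},\cS w_{f_j}\rangle$. Since $\kappa$ preserves $\mu$ and $b,h$ are arbitrary, we find that $e=1$ on $\{\zeta=0\}$, for $0<s\le2\rho$ and $z$ near $z_0$. Consequently, for any $h_j$ as above,
$$\langle bv_j,h_j\rangle=\langle b\,\cS v_j,\cS w_{f_j}\rangle+o(1)=\langle(b\circ\kappa)v_j,h_j\rangle+o(1).$$

Now fix $b_0\in C^\infty(SM)$ and take $h_j=\int b_0v_j\,d\mu$. The functions $\psi_j(z)=\int v_j\overline{h_j}\,ds$ are bounded in $H^1(SM)$. Let $\psi$ be a weak limit point. By \eqref{e:sequence} it has mean $0$ and $X\psi=0$. By the last display it is invariant under the short moves. The observation, applied to $\fm(q)=\int q(d\psi)\,d\mu$, shows that $d\psi=0$, and hence $\psi=0$. (Quadratic forms are extended to complex covectors as Hermitian forms.) Therefore $\|h_j\|^2=\int b_0\psi_j\,d\mu\to0$. This holds for every eigenfunction $b_0$ of the Laplacian of a smooth metric on $SM$. Since $\|v_j\|_{0,1}=1$, it follows that $v_j\to0$ in $L^2$.

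\smallskip\noindent
\emph{Step 2: $d_zv_j\to0$ in $L^2$.}
After passing to a subsequence, the limit
$$\fm(q)=\lim_j\int q(d_zv_j)\,ds\,d\mu$$
exists for all $q$, and $\fm(\zeta(X)^2)=0$ by \eqref{e:sequence}. The forms $\zeta(V)^2$ span a dense subspace, so invariance can be tested on them.

For any real vector field $V$ and $G=V^*V$, we have $\langle[G,X]v,v\rangle=2\Re\langle[V,X]v,Vv\rangle$. Thus \eqref{e:commutator} says that $\fm$ is invariant under the flow.

For a short move, the symbol $\zeta(V)$ vanishes on $\{\zeta=0\}$, and its Hamilton field there is $V$. Its pull-back by the canonical transformation of $\cS$ vanishes on $\{\zeta=0\}$ and has Hamilton field $\kappa^*V$ there. By Egorov's theorem, therefore,
$$\cS^{-1}V\cS=\kappa^*V+E_1+E_0 ,$$
where $E_0$ has order $0$, and $E_1$ has order $1$ with a symbol vanishing to second order on $\{\zeta=0\}$. By Step 1, $E_0v_j\to0$. Since also $\|v_j\|_{-1,2}\to0$, we have $E_1v_j\to0$. As $e=1$ on $\{\zeta=0\}$, we obtain
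$$\|Vv_j\|=\|V\cS v_j\|+o(1)=\|(\kappa^*V)v_j\|+o(1).$$
Thus $\fm$ is invariant under the short moves, and so $\fm=0$.

The two steps contradict $\|v_j\|_{0,1}=1$.
\end{proof}

\begin{thm}\label{t:generic}
There is a residual set of $C^\infty$ metrics on $M$, for each of which there exists $R>0$ such that $f\mapsto k_f$ is a bijection of $\cE_r$ onto $\cC_r$ for all $0\le r<R$.
\end{thm}

\begin{proof}
The space of smooth metrics has a countable base, so it suffices to treat the smooth metrics in $\cU$. Let $R=\rho_1/20$. For $g\in\cU$ let $\cP(g)$ be the space of the $k_f$ with $f\in C_c^\infty(-3R,3R)$ even. We measure Sobolev norms with $g_0$.

If $g$ is marked, then $(\mathrm A_{2R})$ holds by Lemmas \ref{l:W} and \ref{l:M} and Proposition \ref{p:WM}. Applying the first part of Proposition \ref{p:exact} to $k^\delta$, we see that every $k\in\cB_R$ lies in the $L^2$ closure of $\cP(g)$.

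Let $\mathcal F_l$ be the set of $g\in\cU$ for which there exists $k\in\cB_R(g)$ with
$$\|k\|_{L^2}\le1,\qquad \operatorname{dist}_{H^{-1}}(k,\cP(g))\ge1/l .$$
It contains no marked metric. It is closed in $\cU$. Indeed, let $g_j\to g$. A subsequence of the corresponding kernels converges weakly in $L^2$, hence in $H^{-1}$, to an element of $\cB_R(g)$. For each fixed smooth $f$ we have $k_f(g_j)\to k_f(g)$ in $L^2$, so the lower bound passes to the limit.

Suppose that the smooth metrics in $\mathcal F_l$ had an interior point $g_1$ in the $C^\infty$ topology. Then for some $N>N_0$, the set $\mathcal F_l$ would contain all smooth metrics in a $C^{N-1}$ ball about $g_1$. Being closed, it would contain the whole ball. But for small $\epsilon$ the ball contains a marked metric. Hence the smooth metrics outside $\bigcup_l\mathcal F_l$ form a residual set.

For such a metric, each $k\in\cB_R$ is a limit in $H^{-1}$ of elements of $\cP(g)$. By Lemma \ref{l:abel}(iii), $k=k_f$ with $f\in\cE^\alpha_{3R}$, and $f$ depends continuously on $k$. Thus $(\mathrm A_r)$ holds for all $r\le R$, and Proposition \ref{p:exact} completes the proof.
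\end{proof}

Theorems \ref{t:anosov} and \ref{t:generic}, together with Lemma \ref{l:abel}(iii) and the identification of kernels in Section \ref{s:notation}, give the main result.

\begin{thm}\label{t:main}
Let $M$ be a compact connected manifold without boundary, of dimension at least two. Assume either that the metric is Anosov and $R=\inj(M)$, or that the metric and $R$ are as in Theorem \ref{t:generic}. Let $0\le r<R$.

An operator $T\colon C^\infty(M)\to\mathcal D'(M)$ that commutes with $\Delta$ has its kernel supported in $\{d(x,y)\le r\}$ if and only if there exists $F\in\PW_r$ with $T\phi_j=F(\lambda_j)\phi_j$ for all $j$. In particular, the series \eqref{series} has this support if and only if $a_j=F(\lambda_j)$ for some $F\in\PW_r$.

The function $F$ is unique, and the kernel is smooth if and only if $F$ decreases rapidly on $\R$.
\end{thm}

\section{Final remarks}
\noindent
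The Anosov condition cannot be replaced by non-positive curvature, even if flat factors are excluded. On compact quotients of the non-compact dual $G/K$, the Paley-Wiener space has as many variables as the rank.

\begin{prop}
Let $M=\Gamma\backslash G/K$ be a compact locally symmetric manifold of the non-compact type. Then every $k\in\cC_r$ is $G$-invariant.
\end{prop}

\begin{proof}
Let $T$ be the operator on $G/K$ with kernel $k$. In the notation of \cite{OS2}, consider the eigenfunctions $e_{\lambda,b}(x)=e^{-(\lambda+\rho)H(x^{-1}b)}$, where $b$ runs through the Furstenberg boundary. For $\lambda$ real and strictly dominant these are minimal positive eigenfunctions of $\Delta$, by a theorem of Karpelevich \cite[Ch.~XIII]{GJT}. The distribution $Te_{\lambda,b}$ is an eigenfunction with the same eigenvalue. The support condition, the compactness of $M$ and elliptic regularity give $|Te_{\lambda,b}|\le Ce_{\lambda,b}$. Hence $Te_{\lambda,b}=F(\lambda,b)e_{\lambda,b}$ for a scalar $F(\lambda,b)$.

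This scalar is continuous and $\Gamma$-invariant in $b$. The $\Gamma$-orbits in the boundary are dense \cite[Lemma 8.5]{Mo}, so it does not depend on $b$. By analytic continuation $Te_{\lambda,b}=F(\lambda)e_{\lambda,b}$ for all complex $\lambda$. The Fourier transform is injective on compactly supported distributions \cite{He}, so these functions span a dense subspace of $C^\infty(G/K)$. Hence $T$ commutes with $G$.
\end{proof}

By the Paley-Wiener theorem for $G/K$ (see \cite{He}), $\cC_r$ is then the space of Weyl invariant entire functions of exponential type $r$ and polynomial growth, just as for invariant kernels on $U/K$ in \cite{OS3}.

The radius in Theorem \ref{t:generic} comes from the size of the mirrors. We do not know whether it can be replaced by the injectivity radius, as it can for Anosov metrics. Nor do we know whether Theorem \ref{t:anosov} extends to all manifolds of non-positive curvature and rank one, where flat strips obstruct $(\mathrm W_\rho)$. The question at the end of \cite{OS2}, on functions on $U/K$ that are not $K$-finite, is a different one and is not treated here.

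\end{document}
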